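\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{intronormal}{Theorem 2.5}
\newtheorem*{introcyclic}{Theorem 3.8}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\defo}{Def}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\begin{document}
\title[Deforming degenerate surfaces isogenous to a product]{Smoothings and Obstructions for Stable Degenerations of Surfaces Isogenous to a Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every small normal deformation of a stable limit of surfaces isogenous to a product is again isogenous to a product, and we decide exactly when such a limit is unobstructed. The closure of a family of surfaces isogenous to a product need not be a connected component of the moduli space of stable surfaces. For unmixed actions of nontrivial cyclic groups, it is one precisely when a factor is a triangle curve.
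\end{abstract}

\subjclass[2020]{14J10; 14B07}

\maketitle

\section*{Introduction}
The moduli space $M^{st}_{a,b}$ of stable surfaces with $K^2=a$ and $\chi=b$, which goes back to Koll\'ar and Shepherd-Barron \cite{KSB88}, is projective and contains Gieseker's moduli space as an open subset. A boundary surface may deform in directions that are invisible from the interior. So even for a well understood component of Gieseker's space, one has to ask which other components meet its closure.

Surfaces $S=(C\times D)/G$ isogenous to a product are a natural test case. By Catanese \cite{Cat00,Cat03}, the locus $M_S^{top}$ of surfaces with the topological type of $S$ consists of one or two connected components of Gieseker's space. For trivial $G$ its closure is a connected component of $M^{st}_{a,b}$, by van Opstall \cite{vO05}. This was extended to products and fibrations of stable varieties in \cite{BHPS13,Pat16}; see \cite{R10} for certain Kodaira fibrations. For arbitrary $G$, van Opstall \cite{vO06} showed that a boundary surface has a \emph{presentation} $X=Z/G$ with $Z$ a product of stable curves, and he left open whether components of singular surfaces pass through $[X]$. Liu \cite{Liu12} found that six types of singularities occur on $X$. He proved that $X$ is unobstructed if two of them, called $(U_{2c})$ and $(M)$, are absent. He deduced that $\overline{M_S^{top}}$ is a union of connected components if $S$ is of unmixed type and one factor is a triangle curve. As far as we know, the two excluded types (see \cite[Remark 3.4]{Liu12}) have not been treated since.

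Here we allow all six types. Write $\defo_Z^G$ for the space of equivariant deformations of $Z$.

\begin{intronormal}
Let $X$ be a stable degeneration of surfaces isogenous to a product, of unmixed or mixed type. Every normal small $\mathbb Q$-Gorenstein deformation of $X$ is smooth and isogenous to a product. The irreducible components of $\defo^{QG}_X$ with normal general fibre are exactly the smooth germs $\defo_Z^G$, where $X=Z/G$ runs through the presentations of $X$.
\end{intronormal}

Hence the surfaces isogenous to a product and their limits fill up connected components of the closure of Gieseker's space (Cor.~\ref{closure}). We also compute the dimension of the tangent space of $\defo_X^{QG}$. This turns Liu's sufficient condition for unobstructedness into a necessary and sufficient one (Theorem \ref{tangent}).

One might hope that Liu's two results hold with no hypothesis at all. Both fail. A single $X$ can have smoothings with arbitrarily many different fundamental groups (Theorem \ref{meet}), and for every nontrivial group $G$ some $X$ deforms to surfaces that cannot be smoothed (Example \ref{everygroup}). For cyclic groups the triangle hypothesis is sharp.

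\begin{introcyclic}
Let $S=(C\times D)/G$ be isogenous to a product of unmixed type, with $G$ cyclic and nontrivial. Then $\overline{M_S^{top}}$ is a union of connected components of $M^{st}_{a,b}$ if and only if $(C,G)$ or $(D,G)$ is a triangle curve.
\end{introcyclic}

The difficulty is that a smoothing of $X$ need not lift to $Z$. We attach to it a rational function on each double curve of $Z$. Two local inequalities force these functions to be constant, and the constants show how to cut and reglue $Z$ so that the smoothing does lift. Regluing also produces most of our examples. We rely throughout on Liu's list of singularities and on Hacking's deformation theory \cite{Hac04}. That different components of Gieseker's space can share a stable limit was known from Manetti's examples \cite{Man01}.

\section{Preliminaries}
\subsection{Notation}
The ground field is $\mathbb C$, and $e$ denotes the topological Euler number. A \emph{fixed point} of a group action is a point with nontrivial stabilizer. A pair $(C,G)$ is a \emph{triangle curve} if $C\to C/G\cong\mathbb P^1$ has three branch points. We write $\Delta$ for a disk with coordinate $t$, and shrink it when necessary.

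\subsection{Stable degenerations}
A surface is \emph{isogenous to a product} if it is the quotient of a product of two smooth curves of genus $\geq2$ by a free action of a finite group $G$. It is enough that such a product be a finite \'etale cover of the surface \cite[Prop.~3.11]{Cat00}. Let $G^\circ\subset G$ be the subgroup which does not exchange the factors. The type is \emph{unmixed} if $G=G^\circ$ and \emph{mixed} otherwise. We always use the unique realization in which $G^\circ$ is faithful on both factors \cite[Prop.~3.13]{Cat00}.

\begin{theorem}[\cite{Cat00,Cat03}]\label{catanese}
Let $S=(C\times D)/G$ be isogenous to a product. All deformations of $S$ come from equivariant deformations of $C\times D$. A smooth projective surface with the same fundamental group and Euler number as $S$ is deformation equivalent to $S$ or to its complex conjugate.
\end{theorem}

A \emph{presentation} of a stable surface $X$ is an isomorphism $X\cong Z/G$, where $Z=C\times D$ is a product of stable curves, $G^\circ$ is faithful on both factors, and $Z$ has an equivariant smoothing with free action on the general fibre. After a base change, every one-parameter degeneration of surfaces isogenous to a product is completed by the quotient of such a smoothing \cite[Theorem 3.1]{vO06}. So the stable degenerations are the surfaces which have a presentation.

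A point $R=(P,Q)\in Z$ is a \emph{corner} if $P$ and $Q$ are both nodes. For a node $P$, let $G_P^+\subset G^\circ$ be the subgroup preserving $P$ and each of its branches.

\begin{proposition}[{\cite[Section 2]{Liu12}}]\label{liu}
Let $X=Z/G$ be a presentation.
\begin{enumerate}
\item[(i)] $G^\circ$ has finitely many fixed points on $C$ and $D$. The group $G$ has finitely many fixed points on $Z$, and none in the smooth locus.
\item[(ii)] A node $P$ has an equation $xy=0$ such that $g\in G_P^+$ acts by $(x,y)\mapsto(\chi_P(g)x,\chi_P(g)^{-1}y)$, where $\chi_P$ is an injective character.
\item[(iii)] If $P$ is a node and $Q$ is smooth, then $G_R\subset G_P^+$, and $(Z,R)$ is the canonical covering of its image. The same holds with the factors exchanged.
\item[(iv)] At a corner, $H_R:=G_P^+\cap G_Q^+$ has index at most $2$ in $G_R$, and the canonical covering is $V_R:=(Z,R)/H_R$. If $G_R\neq H_R$, then $X$ has fewer than four branches at the image of $R$.
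\end{enumerate}
\end{proposition}

The types $(U_{2c})$ and $(M)$ are the images of the corners with $H_R\neq1$.

We also use \cite[Section 2.1]{Liu12} to construct smoothings. A group action with finitely many fixed points on a stable curve can be smoothed if and only if the stabilizer of each node acts trivially on the line $T^1$ of that node. The fixed points on the general fibre then come from the smooth fixed points and from the nodes whose branches are exchanged.

\subsection{$\mathbb Q$-Gorenstein deformations}
A deformation of $X$ is $\mathbb Q$-Gorenstein if it is locally the quotient of an equivariant deformation of the canonical covering. These are the deformations of the canonical covering stack $\mathfrak X\to X$ (see \cite{Hac04,AH11}). They have a universal base $\defo_X^{QG}$, which is the germ of an algebraic scheme. Since $\mathfrak X$ is reduced, the tangent space of this base is
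\[
T^1_{QG,X}=\operatorname{Ext}^1(\Omega_{\mathfrak X},\mathcal O_{\mathfrak X}).
\]
By a \emph{one-parameter deformation} we mean the restriction to $\Delta$ of a $\mathbb Q$-Gorenstein family over a smooth algebraic curve. For stable curves $C,D$ we have, by \cite[Cor.~2.3]{vO05},
\begin{equation}\label{product}
\defo_{C\times D}=\defo_C\times\defo_D.
\end{equation}

\begin{lemma}\label{component}
For every presentation, $\defo_Z^G$ is smooth and embeds as an irreducible component of $\defo_X^{QG}$.
\end{lemma}
\begin{proof}
The germ $\defo_Z^G$ is the fixed locus of a finite group in the smooth germ (\ref{product}), so it is smooth. The quotient family is $\mathbb Q$-Gorenstein, because dividing by $H_R$ gives an equivariant deformation of $V_R$. A first-order deformation with trivial quotient is trivial away from the fixed points, and hence trivial, since $Z$ is $S_2$. So we have an embedding. The quotient family is versal at a general point by Theorem \ref{catanese}, so the image is a component.
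\end{proof}

\subsection{Leading terms}\label{leading}
Let $G$ act on $Z=C\times D$ with finitely many fixed points, and let $\mathcal X\to\Delta$ be a one-parameter deformation of $X=Z/G$ with normal general fibre. Consider a component $\Gamma$ of the singular locus of $Z$, say $\Gamma=P\times D_j$, and fix an equation $xy=0$ of the node $P$. At a general point of $\Gamma$ the map $Z\to X$ is \'etale, and $\mathcal X$ has a local equation
\[
\tilde x\tilde y=t^{k_\Gamma}\tilde u,
\]
where $\tilde x,\tilde y$ lift $x,y$, the function $\tilde u$ is a unit, and $k_\Gamma\geq1$.

The divisor of $\tilde x$ is $k_\Gamma$ times a branch of $X$. So $\tilde x$ is unique up to a unit equal to $1$ on $\Gamma$, and so is $\tilde y$. Therefore $u_\Gamma:=\tilde u|_\Gamma$ is well defined. It is a nonzero rational function, because the construction can be made \'etale locally. We call it the \emph{leading term} along $\Gamma$. Intrinsically $u_\Gamma$ takes values in $T^1_{C,P}$, and in this sense the collection of all leading terms is $G$-invariant.

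Suppose that $R\in\Gamma$ is not a corner and that $(Z,R)$ is the canonical covering. Then $\mathcal X$ lifts to a deformation $xy=t^{k_\Gamma}\tilde u(z,t)$ of $(Z,R)$, so $u_\Gamma$ is regular at $R$.

\section{Normal deformations of stable degenerations}
In this section we fix a presentation $X=Z/G$ and a one-parameter deformation $\mathcal X\to\Delta$ of $X$ with normal general fibre.

\subsection{Deformations of the degenerate cusps}
Let $R=(P,Q)$ be a corner, with equations $xy=zw=0$ as in Prop.~\ref{liu}(ii). Put $(x_1,x_2,x_3,x_4)=(x,z,y,w)$, with indices modulo $4$. Let $\Gamma_i$ be the $x_i$-axis and $\Pi_i$ the $(x_i,x_{i+1})$-plane. Write $H=H_R$, $n=|H|$, $(V,p)=V_R$ and $Y_i=\Pi_i/H$. Note that $H$ acts freely outside the origin.

The canonical covering $\mathcal V$ of $\mathcal X$ is a normal Gorenstein threefold with central fibre $V$. The pair $(\mathcal V,V)$ is log canonical by inversion of adjunction \cite[Theorem 4.9]{Ko13}. Along $\Gamma_i$ we have
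\begin{equation}\label{axis}
\tilde x_{i-1}\tilde x_{i+1}=t^{k_i}\tilde u_i,\qquad u_i=c_ix_i^{m_i}(1+\cdots),\qquad c_i\neq0.
\end{equation}
The leading term $u_i$ is $H$-invariant. Its order $m_i$ could a priori be negative.

\begin{lemma}\label{nonklt}
If $\mathcal V$ is not klt at $p$, then $m_i>0$ for all $i$.
\end{lemma}
\begin{proof}
Take a $\mathbb Q$-factorial dlt modification of $\mathcal V$ \cite[Section 1.4]{Ko13}, and run the minimal model program for its canonical divisor over $\mathcal V$. We obtain $f\colon\mathcal W\to\mathcal V$ with $\mathcal W$ klt and $\mathbb Q$-factorial, and a reduced exceptional divisor $\mathcal E$ such that $K_{\mathcal W}+\mathcal E=f^*K_{\mathcal V}$ and $-\mathcal E$ is $f$-nef. Since $\mathcal V$ is not klt at $p$, the divisor $\mathcal E$ meets the connected fibre $f^{-1}(p)$. So this fibre has positive dimension, and by nefness it lies in $\mathcal E$.

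Put $W=f^*V$. The pair $(\mathcal W,W+\mathcal E)$ is log canonical, so $W$ contains no exceptional divisor. Hence $f$ is an isomorphism over the general points of the double curves of $V$.

Consider the point where the strict transform of $\Gamma_i/H$ meets $f^{-1}(p)$. Let $W'$ be the central fibre of the index one cover of $\mathcal W$ at this point. It is a Gorenstein slc germ with at least two branches. It remains slc after adding the pull-back of $\mathcal E$, so it is not a degenerate cusp. The only other non-normal Gorenstein slc germs are normal crossings and pinch points \cite[Theorem 4.21]{KSB88}. Thus $W'=\{x'y'=0\}\subset\mathbb C^3$, and the leading term $u'$ of its deformation is regular on the axis.

Pull back the functions $x_{i+1}^n$ on $Y_i$ and $x_{i-1}^n$ on $Y_{i-1}$ to the two planes of $W'$. They become $\alpha x'^n$ and $\beta y'^n$, with $\alpha,\beta$ holomorphic, and on the axis
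\[
u_i^n=\alpha\beta u'^n.
\]
One of the two planes contains a curve through the origin which is contracted to $p$. This curve is not the axis, so $\alpha$ or $\beta$ vanishes on it. Hence $u_i$ vanishes at the origin.
\end{proof}

If $\mathcal V$ is klt, then it has rational singularities and its general fibre has at most Du Val singularities. In this case let $M$ be the minimal resolution of the Milnor fibre. The next formula is an analogue of the formula for the charge of an anticanonical pair in \cite{FM83}.

\begin{lemma}\label{euler}
If $\mathcal V$ is klt, then $e(M)=\frac1n\sum m_i$.
\end{lemma}
\begin{proof}
Embed $\mathcal V\subset\mathbb C^\nu\times\Delta$, and let $h$ be a general linear form on $\mathbb C^\nu$. Then $V\cap\{h=0\}$ is a reduced Gorenstein curve, with $r$ branches, say. In a small ball, $(h,t)$ defines a flat family of curves over a bidisk with coordinates $(c,t)$. Near the boundary of the ball it is a trivial family of $r$ annuli. We make the family proper by gluing in $r$ disks. We use gluing coordinates defined on open subsets of $\mathbb C^\nu$, so that the resulting family over $t=0$ does not depend on $\mathcal V$.

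A general hyperplane section of the cyclic quotient singularity $Y_i$ is isomorphic to a union of coordinate axes, whose Milnor fibre is connected of genus $0$. Also $h$ is a coordinate on each $\Gamma_i/H$. So the fibre over $(c,0)$ is a cycle of four rational curves for $c\neq0$. The fibre over $(0,0)$ is therefore a Gorenstein curve of arithmetic genus $1$, consisting of $r$ rational components through its only singular point. This point is an elliptic $r$-fold point, and the dualizing sheaf is trivial \cite[Prop.~A.3 and Lemma 3.3]{Sm11}. Choose a generator $\eta$ of the relative dualizing sheaf, and let $\delta(c,t)$ be the modular discriminant of the fibre with respect to $\eta$.

Fix a small $\rho$ and $0<|t|\ll\rho$. Resolving the Du Val points gives a relatively minimal elliptic surface with a section over the disk $|c|\leq\rho$. Its Euler number is $e(M)+r$, because the omitted part $|h|\geq\rho$ of $M$ is fibred over a circle by $\arg h$. By Kodaira's classification of fibres, the same Euler number is the number of zeros of $\delta(\cdot,t)$, that is, its winding number along $|c|=\rho$.

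On the versal deformation of a cycle of rational curves, the discriminant is a unit times the product of the smoothing parameters of the nodes. So along $|c|=\rho$ we have
\[
\delta=t^{k_1+k_2+k_3+k_4}\bigl(\phi(c)\,u_1u_2u_3u_4+O(t)\bigr).
\]
Here $\phi$ has no zeros on the punctured disk, and it depends only on the family over $t=0$ and on $\eta|_{t=0}$. Changing $\eta$ does not change its winding number. As a function of $c$, the term $u_i$ has order $m_i/n$. It follows that $e(M)-\frac1n\sum m_i$ is the same for all klt deformations of $V$. For $\{xy=zw=t\}/H$ all $m_i$ vanish and $M$ is a free quotient of a product of two annuli. So the difference is $0$.
\end{proof}

Let $T\subset\partial M$ be the torus obtained by moving the image of $\{|x_1|=|x_2|\}\subset\Pi_1$ from the link of $V$ to the nearby fibre.

\begin{lemma}\label{betti}
If $\mathcal V$ is klt, then $e(M)\geq0$. If $e(M)=0$, then the general fibre of $\mathcal V$ is smooth, and $H^1(T,\mathbb Q)$ is spanned by the classes $\frac1{2\pi i}d\log F$ of meromorphic functions $F$ on $\mathcal V$ which are invertible outside $V$.
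\end{lemma}
\begin{proof}
Each $Y_i$, and by (\ref{axis}) each double curve, contributes a piece $S^1\times S^1\times[0,1]$ to $\partial M$. So $\partial M$ is a bundle over a circle with fibre $T$. The integral over $T$ of a generator of $\omega_{\mathcal V/\Delta}$ has a nonzero limit as $t\to0$. Hence $[T]\neq0$ in $H_2(M,\mathbb Q)$.

As $M$ is a resolution of a Stein surface, $H^1(M,\partial M;\mathbb Q)\cong H_3(M,\mathbb Q)=0$. So $H^1(M,\mathbb Q)$ injects into $H^1(\partial M,\mathbb Q)$. If a class on $M$ vanishes on $T$, then its restriction to $\partial M$ is Poincar\'e dual to a multiple of $[T]$. This multiple bounds in $M$, so it is zero. Thus $H^1(M,\mathbb Q)$ injects into $H^1(T,\mathbb Q)$, and
\[
e(M)=1-b_1(M)+b_2(M)\geq1-2+1=0.
\]

Suppose that equality holds. Then $[T]$ spans $H_2(M,\mathbb Q)$, so the intersection form vanishes and $M$ contains no $(-2)$-curves. Moreover $H^1(M,\mathbb Q)\cong H^1(T,\mathbb Q)$, so the monodromy acts trivially on this group. By the Wang sequence, $H^1(\mathcal V\setminus V,\mathbb Q)$ surjects onto $H^1(T,\mathbb Q)$.

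It remains to represent classes by functions, for which we use an idea from van Straten's computation of $b_1$ \cite{vS17}. Let $\tilde{\mathcal V}\to\mathcal V$ be a log resolution which is an isomorphism outside $V$. We have $H^1(\mathcal O_{\tilde{\mathcal V}})=0$. The residue of a class in $H^1(\mathcal V\setminus V,\mathbb Z)$ is a divisor on $\tilde{\mathcal V}$ with zero first Chern class. By the exponential sequence it is the divisor of a meromorphic function. Subtracting the class of this function leaves a class from $H^1(\tilde{\mathcal V},\mathbb Z)$, and by the same sequence this is the class of a unit.
\end{proof}

For $g\in H$, let $Z_g$ be the germ obtained by gluing $\Pi_4\cup\Pi_1$ to $\Pi_2\cup\Pi_3$, by the identity along the $z$-axis and by $g$ along the $w$-axis. It maps to $V$. It is abstractly isomorphic to $(Z,R)$, but for $g\neq1$ it is a different cover of $V$.

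\begin{proposition}\label{local}
At every corner the following hold.
\begin{enumerate}
\item[(i)] $\sum m_i\geq0$.
\item[(ii)] If $\sum m_i=0$, then the general fibre of $\mathcal V$ is smooth and $\sum k_im_i\leq0$, with equality only if all $m_i$ vanish.
\item[(iii)] If all $m_i$ vanish, then $c_4/c_2=\chi_P(g)$ for some $g\in H$, and $Z_g\to V$ is the central fibre of a finite cover $\mathcal V'\to\mathcal V$ which is flat over $\Delta$ and \'etale outside $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
The three lemmas give (i). They also show that if $\sum m_i=0$, then $\mathcal V$ is klt and $e(M)=0$. Assume this from now on.

Let $F$ be a function as in Lemma \ref{betti}, and let $o_i$ be its order along $Y_i$. At a general point of $\Gamma_i$, the principal divisors supported on $V$ are generated by those of $t$ and $\tilde x_{i+1}$. So there are an integer $\ell_i$ and a local unit $\epsilon$ with
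\[
F=\epsilon\, t^{o_i}\tilde x_{i+1}^{\ell_i}
=\epsilon\, t^{o_i+k_i\ell_i}\tilde x_{i-1}^{-\ell_i}\tilde u_i^{\ell_i}.
\]
The restriction of $F/t^{o_i}$ to $\Pi_i$ has no zeros or poles off the axes. Hence it equals $\lambda_ix_i^{-\ell_{i+1}}x_{i+1}^{\ell_i}(1+\cdots)$ with $\lambda_i\neq0$. Computing $\epsilon|_{\Gamma_i}$ from both sides, we get
\begin{equation}\label{relations}
o_{i-1}=o_i+k_i\ell_i,\qquad \ell_{i-1}+\ell_{i+1}=m_i\ell_i,\qquad \lambda_{i-1}=\lambda_ic_i^{\ell_i}.
\end{equation}
In particular $\sum k_i\ell_i=0$.

By Lemma \ref{betti}, the pairs $(\ell_1,\ell_2)$ fill a subgroup of finite index in $\mathbb Z^2$. A pair $(d,0)$ with $d\neq0$ gives $\ell_3=-d$ and $\ell_4=m_1d$, and then
\[
m_3=-m_1,\qquad k_1-k_3=-k_4m_1.
\]
A pair $(0,d)$ gives $\ell_3=m_2d$ and $\ell_4=-d$, and then
\[
m_4=-m_2,\qquad k_2-k_4=-k_3m_2.
\]
Therefore $\sum k_im_i=-k_4m_1^2-k_3m_2^2$, which proves (ii).

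Now let all $m_i$ vanish, and put $k=k_2=k_4$. The divisor $k(Y_2+Y_3)$ is Cartier outside $p$ by (\ref{axis}). A multiple of it is principal: take $F$ with $o_1=\ell_1=0$ and $\ell_2<0$. Let $d>0$ be minimal such that $dk(Y_2+Y_3)$ is the divisor of a function $F$, and normalize $\lambda_1=1$. By (\ref{relations}) we have $(\ell_i)=(0,-d,0,d)$ and $c_2^d=c_4^d$, and
\begin{equation}\label{roots}
\begin{aligned}
F&=x^d(1+\cdots)&&\text{on }\Pi_4\cup\Pi_1,\\
t^{kd}/F&=(y/c_2)^d(1+\cdots)&&\text{on }\Pi_2\cup\Pi_3.
\end{aligned}
\end{equation}
These functions are $H$-invariant, so $n$ divides $d$.

Let $\mathcal V'$ be the normal cyclic cover obtained by adjoining $\theta=F^{1/d}$. It is \'etale outside $p$, and it has one point over $p$ because $d$ is minimal. It is klt, hence Cohen--Macaulay. So the surface $\{F=0\}\subset\mathcal V'$ is Cohen--Macaulay, and it stays connected when the origin is removed. We obtain a connected \'etale cover of degree $d$ of $(Y_2\cup Y_3)\setminus p$. This space has fundamental group $H$, because $(\Pi_2\cup\Pi_3)\setminus0$ is simply connected. Hence $d=n$, and $c_4/c_2=\chi_P(g)$ for a unique $g\in H$.

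By (\ref{roots}), outside the origin the central fibre $V'$ of $\mathcal V'$ is the union of two parts. One is $\Pi_4\cup\Pi_1$, on which $\theta=x(1+\cdots)$. The other is $\Pi_2\cup\Pi_3$, on which $t^k/\theta=(y/c_2)(1+\cdots)$. Continue $\theta$ from the first part using (\ref{axis}). Across the $z$-axis we find $t^k/\theta=(y/c_2)(1+\cdots)$. Across the $w$-axis we find $t^k/\theta=(y/c_4)(1+\cdots)$, and $y/c_4=(y\circ g)/c_2$. So the two parts are glued as in $Z_g$. Both $V'$ and $Z_g$ are $S_2$ and finite over $V$, so they also agree at the origin.
\end{proof}

\subsection{The smoothing components}

\begin{theorem}\label{normal}
Let $X$ be a stable degeneration of surfaces isogenous to a product, of unmixed or mixed type. Every normal small $\mathbb Q$-Gorenstein deformation of $X$ is smooth and isogenous to a product. The irreducible components of $\defo^{QG}_X$ with normal general fibre are exactly the smooth germs $\defo_Z^G$, where $X=Z/G$ runs through the presentations of $X$.
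\end{theorem}
\begin{proof}
In the first three steps we show that the general fibre of $\mathcal X\to\Delta$ is isogenous to a product.

\textbf{Step 1:} The leading terms are constant. The orders of $u_\Gamma$ on the normalization of $\Gamma$ add up to zero. Sum over all $\Gamma$, and collect the terms by points of $Z$. Each point contributes a nonnegative number, by Section \ref{leading} and Prop.~\ref{local}(i). So each contribution is zero. Now sum again, giving $\Gamma$ the weight $k_\Gamma$. The total is still zero. Only corners contribute, and by Prop.~\ref{local}(ii) none contributes a positive number. So all $m_i$ vanish at all corners, and the $u_\Gamma$ have no zeros or poles.

\textbf{Step 2:} Regluing. Let $D_1,D_2,\dots$ be the components of $D$. Fix a node $P$ of $C$, and let $u_j\in\mathbb C^*$ be the leading term along $P\times D_j$. If $D_j$ meets $D_{j'}$, then $u_{j'}/u_j\in\chi_P(G_P^+)$ by Prop.~\ref{local}(iii). As $D$ is connected, there are unique $g_j\in G_P^+$ with $\chi_P(g_j)=u_j/u_1$.

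Define $\psi_P\colon D\to D$ to be $g_j$ on $D_j$. This is well defined at $Q\in D_j\cap D_{j'}$, because $g_j^{-1}g_{j'}\in H_{(P,Q)}$ fixes $Q$. Since $G_P^+$ acts trivially on $T^1_{C,P}$, the element $g_j$ depends only on the $G_P^+$-orbit of $D_j$. So $\psi_P$ is an automorphism.

Let $\tilde C$ be the normalization of $C$, and let $P_x,P_y\in\tilde C$ be the points over $P$ with coordinates $x$ and $y$. Form $Z'$ from $\tilde C\times D$ by identifying $(P_x,q)$ with $(P_y,\psi_P(q))$, for all nodes $P$ and all $q\in D$. Identified points have the same image in $X$. So we get a finite map $Z'\to X$, which is \'etale outside a finite set.

To see its local structure at $(P_x,Q)$ with $Q\in D_j$, apply $g_j^{-1}$ on the side of $P_y$. If $Q$ is smooth, we obtain the germ of $Z$. If $Q$ is a node, with $z$-branch in $D_j$ and $w$-branch in $D_{j'}$, we obtain $Z_g$ with $g=g_j^{-1}g_{j'}$. Since $\chi_P(g)=c_4/c_2$, this is the cover in Prop.~\ref{local}(iii).

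\textbf{Step 3:} Extending the cover. The local canonical coverings of $\mathcal X$ are \'etale for $t\neq0$. In the situation of Prop.~\ref{liu}(iii) this follows from the equation $xy=t^k\tilde u$, because $\tilde u$ is a unit by Step 1. At a corner, a nontrivial covering transformation is an involution which changes the sign of a generator of $\omega_{\mathcal V/\Delta}$. Its fixed locus on a smooth fibre is thus empty or a curve. Fixed curves converging to $p$ would give a fixed curve in $V$, and there is none.

So each germ of $Z'\to X$ extends to a cover of $\mathcal X$ which is flat over $\Delta$ and \'etale outside one point. Away from the finitely many branch points, $Z'\to X$ is a topological covering, and it extends uniquely to a neighbourhood in $\mathcal X$. By uniqueness these extensions glue. We get a deformation $\mathcal Z'$ of $Z'$ and a finite map $\mathcal Z'\to\mathcal X$ which is \'etale for $t\neq0$.

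The projection $Z'\to C$ is a locally trivial bundle with fibre $D$, and $\aut(D)$ is finite. Hence $Z'$ has a finite \'etale cover $C'\times D$ with $C'$ stable. This cover extends to $\mathcal Z'$, and its fibres are products of stable curves by (\ref{product}). For $t\neq0$ such a product is \'etale over the normal surface $\mathcal X_t$. So both curves are smooth, and $\mathcal X_t$ is isogenous to a product.

\textbf{Step 4:} Let $\Lambda$ be a component of $\defo_X^{QG}$ with normal general fibre. Choose an algebraic arc in $\Lambda$ through the origin which has normal general fibre and lies in no other component. By Step 3, van Opstall's theorem and the uniqueness of stable limits, the arc lies in $\defo_Z^G$ for some presentation, possibly different from the one we began with. By Lemma \ref{component}, this germ is $\Lambda$. The same lemma gives the converse. Finally, normality is an open condition, so every normal fibre is a quotient $Z_s/G$ for some presentation and some $s\in\defo_Z^G$. By Prop.~\ref{liu}(i), $Z_s$ is then smooth and the action is free.
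\end{proof}

\begin{corollary}\label{closure}
In $M^{st}_{a,b}$, the closure of the locus of surfaces isogenous to a product is a union of connected components of the closure of the locus of normal surfaces. In particular, it is a union of connected components of the closure of Gieseker's moduli space.
\end{corollary}
\begin{proof}
Near $[X]$, the closure of the normal locus is the image of the components described in Theorem \ref{normal}.
\end{proof}

\section{Connected components of the moduli space}
\subsection{A criterion for unobstructedness}
Let $\pi\colon Z\to X=Z/G$ be a presentation. For a corner $R$, put
\[
E_R=\coker\bigl(\Omega_{V_R}\otimes\omega_{V_R}\to(\Omega_Z\otimes\omega_Z)_R^{H_R}\bigr).
\]
This space is zero if $H_R=1$. Taking germs defines a map
\[
\ev\colon H^0(Z,\Omega_Z\otimes\omega_Z)^G\to\Bigl(\bigoplus_RE_R\Bigr)^G,
\]
where
\[
H^0(\Omega_Z\otimes\omega_Z)=\bigl(H^0(\Omega_C\otimes\omega_C)\otimes H^0(\omega_D)\bigr)\oplus\bigl(H^0(\omega_C)\otimes H^0(\Omega_D\otimes\omega_D)\bigr).
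\]
The next lemma expresses $\ev$ through finitely many Taylor coefficients of differentials on $C$ and $D$. We trivialize $\omega_Z$ at $R$ by $\frac{dx}x\wedge\frac{dz}z$.

\begin{lemma}\label{basis}
If $H_R\neq1$, then a basis of $E_R$ consists of $x\,dy$, $z\,dw$ and the forms $x_i^\alpha x_{i+1}^{\beta-1}dx_{i+1}$. Here $x_i^\alpha x_{i+1}^\beta$ runs through the $H_R$-invariant monomials with $\alpha,\beta>0$ such that every invariant monomial dividing it has exponent proportional to $(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Grade $\Omega_Z$ by monomials. We have to divide its invariant part by the span of the forms $f\,df'$, where $f,f'$ are invariant monomials. In degree $x_i^\alpha$ every form is exact. In degree $x_i^\alpha x_{i+1}^\beta$ the forms span a plane, in which $f\,df'$ is represented by the exponent of $f'$. This gives the stated condition. Up to symmetry, the remaining degrees are $xyz^\beta$, spanned by $z^\beta x\,dy$. For $\beta=0$ this form survives, because $x$ and $y$ are not invariant. If $\beta$ is a positive multiple of $n=|H_R|$, choose $0<c<n$ with $xz^c$ invariant. Then $z^\beta x\,dy=xz^c\,d(yz^{\beta-c})$.
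\end{proof}

The use of duality below is in the spirit of Kas's work on nodal surfaces \cite{Kas77}, which was applied to quotients of products in \cite{BP21}.

\begin{theorem}\label{tangent}
For every presentation,
\[
\dim T^1_{QG,X}=\dim\defo_Z^G+\dim\coker(\ev).
\]
The space $\defo_X^{QG}$ is smooth if and only if $\ev$ is surjective, and then it equals $\defo_Z^G$.
\end{theorem}
\begin{proof}
The canonical covering stack $\mathfrak X$ is Gorenstein with projective coarse space. So Serre duality $\operatorname{Ext}^i(\mathcal F,\omega_{\mathfrak X})\cong H^{2-i}(\mathcal F)^*$ holds for coherent sheaves on it (see \cite{Ni08,Le22}). Let $\mathcal A$ be the direct image of $\Omega_{\mathfrak X}\otimes\omega_{\mathfrak X}$ on $X$, and let $\mathcal B=(\pi_*(\Omega_Z\otimes\omega_Z))^G$. Then $H^1(\mathcal A)$ is dual to $T^1_{QG,X}$, and $H^1(\mathcal B)$ is dual to the tangent space of $\defo_Z^G$.

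By Prop.~\ref{liu}, the natural map $\mathcal A\to\mathcal B$ is an isomorphism outside a finite set, and its cokernel is $(\bigoplus E_R)^G$. Sheaves with finite support have no higher cohomology, so there is an exact sequence
\[
H^0(\mathcal B)\xrightarrow{\ev}\Bigl(\bigoplus E_R\Bigr)^G\to H^1(\mathcal A)\to H^1(\mathcal B)\to0.
\]
This proves the formula. The criterion follows from Lemma \ref{component}.
\end{proof}

If $\ev$ is surjective at all points of $\overline{M_S^{top}}$, then this closure is open in $M^{st}_{a,b}$, and hence a union of connected components. The case where all $E_R$ vanish is \cite[Theorem 3.3]{Liu12}. The criterion can also hold when the two excluded singularities are present.

\begin{example}
Let $B$ be a non-hyperelliptic curve of genus $\geq3$, and let $\tilde C\to B$ be a double cover defined by $L^2\cong\mathcal O(b_1+b_2)$ with $b_1\neq b_2$. Then $h^0(L)=0$. Identifying the two ramification points gives a stable curve $C$ with an involution $\tau$. Let $Z=C\times C$, and let $G$ be generated by $(\tau,\tau)$, or by $(P,Q)\mapsto(Q,\tau P)$. As in \cite[Examples 2.15 and 2.19]{Liu12}, the quotient has a point of type $(U_{2c})$, respectively $(M)$. We claim that it is unobstructed. It suffices to treat the first group, since the second case follows by taking invariants.

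The space $E_R$ has the basis $x\,dy$, $z\,dw$, $z\,dx$, $w\,dx$, $z\,dy$, $w\,dy$. The first two elements are attained by the torsion section of $\Omega_C\otimes\omega_C$ on one factor, times an invariant section of $\omega_C$ with nonzero residue on the other. For the other four we multiply anti-invariant sections. Since $H^1(\omega_{\tilde C}^2)=0$, those of $\Omega_C\otimes\omega_C$ have arbitrary coefficients of $dx$ and $dy$ at the node. Since $h^0(L)=0$, the sections of $\omega_B\otimes L$ take arbitrary values at $b_1,b_2$. So the anti-invariant sections of $\omega_C$ have arbitrary coefficients of $z$ and $w$. Hence $\ev$ is surjective.
\end{example}

\subsection{Components which meet}

\begin{theorem}\label{meet}
For every $l\geq1$ there are surfaces $S_0,\dots,S_l$ isogenous to a product, with group $\mathbb Z_2^2$ and pairwise non-isomorphic fundamental groups, which have a common stable degeneration.
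\end{theorem}
\begin{proof}
Let $G=\langle\tau,\sigma\rangle\cong\mathbb Z_2^2$, and let $\varphi$ be the automorphism of $G$ exchanging $\sigma$ and $\sigma\tau$. Let $D_+$ be a curve of genus $2$ on which $\tau$ acts with two fixed points $Q_1,Q_2$, and let $D_-=\sigma D_+$ be a second copy. Form $D$ by identifying $Q_1$ with $\sigma Q_2$ and $Q_2$ with $\sigma Q_1$. Then $(D,G)$ has a smoothing with free action. Let $\psi\in\aut(D)$ be the identity on $D_+$ and $\tau$ on $D_-$. We have $\psi g\psi^{-1}=\varphi(g)$ for $g\in G$, and $\psi$ induces the identity on $D/\langle\tau\rangle$.

Take $2l$ copies $C_i$ of an elliptic curve, on which $\tau$ acts as $-1$ and $\sigma\tau$ as a translation. The fixed points of $\tau$ on $C_i$ form two orbits. Join the $C_i$ in a chain $C$, by gluing one such orbit of $C_i$ equivariantly to one of $C_{i+1}$. For $0\leq j\leq l$, let $C^{(j)}$ be this curve with the action composed with $\varphi$ on $C_1,\dots,C_j$. This is well defined, because $\sigma$ and $\sigma\tau$ agree on the nodes. The action is smoothable, so $X^{(j)}=(C^{(j)}\times D)/G$ is a degeneration of surfaces $S_j$ isogenous to a product.

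The surface $X^{(j)}$ is a chain of the surfaces $(C_i\times D)/G$, glued along copies of $D/\langle\tau\rangle$. The maps $\mathrm{id}\times\psi$ for $i\leq j$, and the identity for $i>j$, identify these pieces with those of $X^{(0)}$ and respect the gluing. So $X^{(j)}\cong X^{(0)}$.

All $S_j$ have the same Euler number. On the factor of $S_j$ where $G$ is not free, the three involutions have $4$, $4j$ and $4(2l-j)$ fixed points. These unordered triples are distinct, and they are preserved by deformation and by complex conjugation. By Theorem \ref{catanese}, the fundamental groups are pairwise non-isomorphic.
\end{proof}

\subsection{Deformations which cannot be smoothed}

\begin{proposition}\label{twist}
Let $X=(C\times D)/G$ be a presentation of unmixed type. Suppose that $C$ is irreducible and has a node $P$ with $G_P=G_P^+$. Suppose that $D$ is the union of two $G_P$-invariant subcurves $D_1,D_2$ without common components, and that some $1\neq\tau\in G_P$ fixes $D_1\cap D_2$ pointwise. Then $X$ has a $\mathbb Q$-Gorenstein deformation whose general fibre has no $\mathbb Q$-Gorenstein smoothing.
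\end{proposition}
\begin{proof}
Let $\psi\in\aut(D)$ be the identity on $D_1$ and $\tau$ on $D_2$. It commutes with the cyclic group $G_P$. Put $G'=\langle G,\psi\rangle\subset\aut(D)$. Let $\tilde C$ be the normalization of $C$ at the orbit of $P$, with points $P_1,P_2$ over $P$. In $G'\times_G\tilde C$, identify $[g,P_1]$ with $[g\psi,P_2]$ for all $g\in G'$. The result is a connected stable curve $C'$ with an action of $G'$.

The quotient $(C'\times D)/G'$ arises from $(\tilde C\times D)/G$ by identifying $(P_1,q)$ with $(P_2,\psi^{-1}q)$. Since $\psi$ induces the identity on $D/G_P$, this quotient is $X$. The stabilizers on $C'$ and $C'\times D$ act locally as they do on $C$ and $C\times D$. So $C'$ has an equivariant smoothing, and the surfaces $X_t=(C'_t\times D)/G'$ form a $\mathbb Q$-Gorenstein deformation of $X$. The groups $H_R$ act freely on $C'_t$ near the nodes of $C'$. Hence $C'_t\times D\to X_t$ is locally the canonical covering for $t\neq0$.

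Suppose that such an $X_t$ had a smoothing, and let $Q\in D_1\cap D_2$. By Section \ref{leading}, the leading term along $C'_t\times Q$ would be regular, and therefore a nonzero $\psi$-invariant vector in $T^1_{D,Q}$. But $\psi$ is trivial on one tangent line at $Q$ and nontrivial on the other, so it acts nontrivially on $T^1_{D,Q}$.
\end{proof}

\begin{example}\label{everygroup}
The proposition applies to every group $G\neq1$. Choose $1\neq\tau\in G$ and a connected $G$-cover $\tilde C$ of a curve of large genus, with two branch points of monodromy $\tau$ and $\tau^{-1}$. Let $P_1,P_2\in\tilde C$ be corresponding fixed points of $\tau$. Form $C$ by identifying $gP_1$ with $gP_2$ for all $g\in G$. Let $D_1$ be a $\langle\tau\rangle$-cover of an elliptic curve with two branch points of monodromy $\tau^{-1}$ and $\tau$. Form $D$ by attaching $G\times_{\langle\tau\rangle}D_1$ equivariantly to $\tilde C$, with the two ramification points of $D_1$ glued to $P_1$ and $P_2$. Both curves have smoothings with free action, and the hypotheses hold.
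\end{example}

For an action of a cyclic group on a smooth curve, the \emph{type} consists of the genus $\gamma$ of the quotient and the local monodromies $a_1,\dots,a_r$. By a theorem of Nielsen, the actions of a given type form a connected family (see \cite[Theorem 2.4]{Cat10}). Two types of involutions need a different construction, which changes the branches at a corner.

\begin{lemma}\label{involutions}
Let $S=(C\times D)/\mathbb Z_2$, where the action on $C$ is free and the action on $D$ has $(\gamma,r)=(1,2)$ or $(2,0)$. Then $\overline{M_S^{top}}$ is not open in $M^{st}_{a,b}$.
\end{lemma}
\begin{proof}
Degenerate $C$ to the following curve. Take $\mathbb P^1$ with the involution $x\mapsto-x$, identify $0$ with $\infty$, and attach at $x=\pm1$ two copies of a pointed curve $(A,o)$ of genus $g(C/\mathbb Z_2)-1$.

Let $s$ be a function of degree $2$ on a curve $B$, with simple zeros $b_1,b_2$. In the first case take $B=\mathbb P^1$ and $s$ with simple poles. In the second take $B$ elliptic and $s$ with a double pole. Let $\tilde D$ be the double cover $z^2=s$, and degenerate $D$ to $\tilde D$ with the points over $b_1,b_2$ identified. The normalization of the resulting surface $X$ consists of $A\times\tilde D$ and $Y=(\mathbb P^1\times\tilde D)/\mathbb Z_2$.

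Let $\mathcal Y$ be the normal double cover of $\mathbb P^1_\lambda\times B\times\Delta$ defined by
\[
v(v+t)=\lambda s.
\]
Over $B\setminus\{b_1,b_2\}$, the formulas $v=xz$ and $\lambda=x^2+tx/z$ identify $\mathcal Y$ with $Y\times\Delta$. Near $b_i$ and for finite $\lambda$, it is the displayed hypersurface. Near $b_i$ and $\lambda=\infty$, it is $(\mathbb C^2_{\eta,\zeta}/\pm1)\times\Delta$, where $\lambda=\eta^{-2}$, $v=\zeta/\eta$ and $s=\zeta^2+t\eta\zeta$. So $\mathcal Y$ is a flat deformation of $Y$. Its fibres contain the following curves:
\begin{enumerate}
\item[(a)] the sections $B_0=\{x=0\}$ and $B_\infty=\{x=\infty\}$ over $B$, which near $b_i$ are $\{\lambda=v=0\}$ and $\{\eta=0\}$;
\item[(b)] the curves $L_i=\{v=0\}\cong\mathbb P^1_\lambda$ over $b_i$, which near $\lambda=\infty$ are $\{\zeta=0\}$;
\item[(c)] the smooth deformation $\Sigma_t=\{\lambda=1\}$ of $\tilde D$, which meets $L_i$ transversally in one point $Q_i$ and misses $B_0$ and $B_\infty$.
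\end{enumerate}
Glue $B_0$ to $B_\infty$ over $B$, and $L_1$ to $L_2$ over $\mathbb P^1_\lambda$. Attach $A\times\Sigma_t$ along $o\times\Sigma_t$, and glue $A\times Q_1$ to $A\times Q_2$. This gives a family $\mathcal X$, and the same gluing for $t=0$ gives $X$.

The family is locally trivial except where $B_0\cup B_\infty$ meets $L_1\cup L_2$. There four flat families $\mathcal Y_i$ are glued in a cycle along constant curves $\Gamma_i$, and the two curves on each $\mathcal Y_i$ form a constant node. So we have an exact sequence
\[
0\to\mathcal O_{\mathcal X}\to\bigoplus\mathcal O_{\mathcal Y_i}\to\bigoplus\mathcal O_{\Gamma_i\times\Delta}\to\mathcal O_\Delta\to0.
\]
The last three terms are flat over $\Delta$. Hence $\mathcal X$ is flat, and the gluing commutes with passing to fibres. As $X$ is Gorenstein at this point, $\mathcal X$ is a $\mathbb Q$-Gorenstein deformation of $X$.

For $t\neq0$, the surface $\mathcal X_t$ has a point with four branches, two smooth and two of type $A_1$. By Prop.~\ref{liu}(iv), no surface with a presentation has such a point. So $[\mathcal X_t]\notin\overline{M_S^{top}}$.
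\end{proof}

\begin{theorem}\label{cyclic}
Let $S=(C\times D)/G$ be isogenous to a product of unmixed type, with $G$ cyclic and nontrivial. Then $\overline{M_S^{top}}$ is a union of connected components of $M^{st}_{a,b}$ if and only if $(C,G)$ or $(D,G)$ is a triangle curve.
\end{theorem}
\begin{proof}
The ``if'' part is \cite[Cor.~3.5]{Liu12}. Suppose that neither factor is a triangle curve, and write $G=\mathbb Z_N$. By Nielsen's theorem we may describe each factor by any monodromy homomorphism of its type. Pinching disjoint loops which cut the quotient into hyperbolic orbifolds gives a stable degeneration of the action. The nodes over a loop with monodromy $\beta$ have stabilizer $\langle\beta\rangle$, and this group preserves their branches.

If the quotient of a factor is rational, then the local monodromies generate $G$, so every subgroup of prime order has a fixed point on that factor. This cannot happen for both factors. So we may assume that $C/G$ has positive genus, and for $N=2$ that $G$ acts freely on $C$. Pinch a nonseparating loop with monodromy $1\in\mathbb Z_N$. Then $C$ degenerates to an irreducible curve with a node $P$ such that $G_P^+=G$.

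Let $D$ have type $(\gamma;a_1,\dots,a_r)$, and note that $r\neq1$. By Prop.~\ref{twist}, it suffices to cut $D/G$ into two hyperbolic pieces, along loops whose monodromy groups have a common nontrivial element. In each case we describe one piece, and take its complement to be connected.
\begin{enumerate}
\item[(a)] $N>2$, $\gamma=0$. Then $r\geq4$. Some sum $a_i+a_j$ with $i\neq j$ is nonzero, since otherwise all $a_i$ have order $2$. Take a disk containing these two branch points. Both pieces are hyperbolic. Indeed, a disk with at least two branch points fails to be so only if it has exactly two, both of order $2$, and then its boundary monodromy is zero.
\item[(b)] $N>2$, $\gamma\geq1$, $r\geq2$. Choose a generator $\beta\neq-a_1$ of $G$. Take an annulus containing the first branch point, with boundary monodromies $\beta$ and $-a_1-\beta$.
\item[(c)] $N>2$, $r=0$. Then $\gamma\geq2$. Take a pair of pants with boundary monodromies $1,1,-2$.
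\item[(d)] $N=2$, $r\geq4$. Take a disk containing three branch points. Here $r\geq6$ if $\gamma=0$.
\item[(e)] $N=2$, $\gamma\geq2$, $(\gamma,r)\neq(2,0)$. Take a torus with two holes, both of monodromy $1$, containing no branch point.
\end{enumerate}
The only cases left are $N=2$ with $(\gamma,r)=(1,2)$ or $(2,0)$, and Lemma \ref{involutions} covers them.
\end{proof}

\begin{remark}
Theorems \ref{normal} and \ref{tangent} hold for all groups. We have not classified the components of $\defo_X^{QG}$ whose general fibre is not normal. Outside the setting of Theorem \ref{cyclic}, we have no criterion in terms of monodromy alone for $\overline{M_S^{top}}$ to be open.
\end{remark}

\end{document}
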